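\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}

\title[Dense free subgroups: a short proof]{A short proof that automorphism groups of homogeneous posets have dense free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\l\k{a}b, Gordinowicz and Strobin proved that the automorphism group of every countably infinite ultrahomogeneous poset has a dense free subgroup of rank two. They also determined for which of these groups the cyclically dense tuples are comeager. We give a short proof of both results. Every case of Schmerl's classification is derived from a single free pair of automorphisms of the rationals and a single Baire category argument.
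\end{abstract}

\maketitle

\section{Introduction}

This note concerns dense free subgroups of rank two in automorphism groups of countable ultrahomogeneous posets. A Polish group which has such a subgroup is called \emph{freely topologically 2-generated}. The classical example, due to McDonough \cite{McD}, is the symmetric group $S_\infty$. Glass, McCleary and Rubin \cite[Proposition 4.1]{GMR} added the automorphism group of the generic poset. Dense two-generated subgroups for the rationals and for ultrahomogeneous graphs are studied in \cite{DM,JM}.

Dense subgroups are often found by conjugating one generator by the powers of the other. For a Polish group $G$, an element $f\in G$ and a tuple $\bar g=(g_1,\dots,g_m)\in G^m$, put
\[
O_f(\bar g):=\{(f^{-k}g_1f^k,\dots,f^{-k}g_mf^k):k\in\Z\}.
\]
The tuple $\bar g$ is \emph{cyclically dense} (for the diagonal action) if $O_f(\bar g)$ is dense in $G^m$ for some $f$; see Kechris and Rosendal \cite{KR} and Solecki \cite{Sol}.

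A poset is \emph{ultrahomogeneous} if each \emph{partial isomorphism}, that is, each isomorphism between two finite subposets, is the restriction of an automorphism. For $1\leq n\leq\omega$ let $I_n$ be a set of cardinality $n$, with $I_n=\{1,\dots,n\}$ for finite $n$. We use the following posets:
\begin{itemize}
\item $\A_\omega$ is the countably infinite antichain;
\item $\B_n$ is $I_n\times\Q$, where $(i,p)<(j,q)$ iff $i=j$ and $p<q$;
\item $\mC_n$ is $I_n\times\Q$, where $(i,p)<(j,q)$ iff $p<q$;
\item $\D$ is the generic poset, the Fra\"iss\'e limit of the finite posets.
\end{itemize}

\begin{theorem}[Schmerl \cite{Sch}]\label{Schmerl}
Up to isomorphism, the countably infinite ultrahomogeneous posets are exactly $\A_\omega$, the posets $\B_n$ with $1\leq n\leq\omega$, the posets $\mC_n$ with $2\leq n\leq\omega$, and $\D$.
\end{theorem}

Starting from this list, G\l\k{a}b, Gordinowicz and Strobin obtained the theorem which we reprove here.

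\begin{theorem}[{\cite[Theorem 1.2]{GGS}}]\label{main}
If $H$ is a countably infinite ultrahomogeneous poset, then $\Aut(H)$ is freely topologically 2-generated.
\end{theorem}

The word ``countable'' in the original statement has to be read as ``countably infinite'', since a finite poset has a finite automorphism group. As in \cite{GGS}, the proof gives more. Call $H$ \emph{exceptional} if it is isomorphic to $\B_n$ with $2\leq n<\omega$.

\begin{theorem}\label{more}
Let $H$ be a countably infinite ultrahomogeneous poset and let $G=\Aut(H)$.
\begin{enumerate}
\item There are $f\in G$ and a nonempty clopen set $T\subseteq G$ such that, for comeager many $g\in T$, the elements $f,g$ freely generate a dense subgroup of $G$. If $H$ is not exceptional, one can take $T=G$.
\item For every $m\geq1$, the set of cyclically dense tuples in $G^m$ is comeager if $H$ is not exceptional, and empty if $H$ is exceptional.
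\end{enumerate}
\end{theorem}

Part (ii) is the second result of \cite{GGS}. Part (i) implies Theorem \ref{main} by the Baire category theorem. It says that the desired pairs are comeager in the Polish space $\{f\}\times T$. The corresponding statements in \cite{GGS} use other Polish spaces of pairs, in which both generators vary; we do not consider those spaces.

The proof in \cite{GGS} builds both generators from finite approximations, with separate extension lemmas for each type of poset. The cases of $\B_n$ and $\D$ are particularly long. Later, general criteria for cyclic density were given by Kaplan and Simon \cite{KS}, in terms of independence relations, and by Kwiatkowska and Malicki \cite{KM}. The latter paper is the closest to ours. It obtains free dense pairs for $\A_\omega$, $\Q$ and $\D$, quoting \cite{GMR} for a suitable automorphism of $\D$. Its freeness lemma assumes that the structure has no algebraicity, which excludes $\mC_n$ for $2\leq n<\omega$. Moreover, by Theorem \ref{more}(ii), no exceptional poset can satisfy a criterion for cyclic density.

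We keep the standard Baire category argument for density (Theorem \ref{dense}) and simplify the rest in three ways. First, a relation between $f$ and $g$ passes to the whole closure of $O_f(g)$. Hence freeness follows from density as soon as $f$ belongs to \emph{one} free pair, and we have to construct such a pair only for $\Q$. Second, the exceptional poset $\B_n$ needs no construction of its own: a cyclically dense $n$-tuple in $\Aut(\Q)$, combined with an $n$-cycle of the chains, is the second generator. Third, we build $\D$ around $\Q$, so that the pair constructed for $\Q$ extends to $\D$ canonically. Apart from Theorem \ref{Schmerl}, we rely only on the Baire category theorem and the usual back-and-forth characterizations of $\Q$ and $\D$.

\section{Preliminaries}

For a countable poset $H$, the group $\Aut(H)$ is Polish in the topology of pointwise convergence. A basic neighbourhood of $u$ consists of the automorphisms which agree with $u$ on a given finite set. We write $x\perp y$ if neither $x\leq y$ nor $y\leq x$; in particular, $x\perp y$ implies $x\neq y$.

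A \emph{word} always means a nonempty reduced word in the letters $\alpha^{\pm1},\beta^{\pm1}$. A pair $(f,g)$ of automorphisms is \emph{free} if $w(f,g)\neq\id$ for every word $w$.

\begin{definition}
An automorphism $f$ of $H$ is a \emph{shift} if there is a relation $R\in\{<,\perp\}$ such that, for all $x,y\in H$,
\[
x\mathrel{R}f^k(y)\quad\text{for all sufficiently large }k.
\]
\end{definition}

Note that the square of a shift is a shift. We need two general facts. The first is a case of the criterion of Kechris and Rosendal \cite{KR}, in the form for tuples found in \cite[Theorem 2.2]{GGS} and \cite[Section 3.1]{KM}. We include its proof.

\begin{theorem}\label{dense}
Let $f$ be a shift of a countable ultrahomogeneous poset $H$, let $G=\Aut(H)$ and let $m\geq1$. Then $O_f(\bar g)$ is dense in $G^m$ for comeager many $\bar g\in G^m$.
\end{theorem}

\begin{proof}
Let $U,V\subseteq G^m$ be nonempty open sets. Choose $\bar u\in U$, $\bar v\in V$ and a finite set $X\subseteq H$ such that every tuple agreeing with $\bar u$ on $X$ lies in $U$, and every tuple agreeing with $\bar v$ on $X$ lies in $V$. Let $Y$ be a finite set containing $X$ and all the sets $u_i(X)$ and $v_i(X)$. Take $k$ such that $x\mathrel{R}f^k(y)$ for all $x,y\in Y$.

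For $i\leq m$ consider the partial isomorphisms
\[
u_i|_X\qquad\text{and}\qquad (f^kv_if^{-k})|_{f^k(X)}.
\]
The first has its domain and range in $Y$, and the second has its domain and range in $f^k(Y)$. These two sets are disjoint, and every point of $Y$ stands in the same relation $R$ to every point of $f^k(Y)$. So the union of the two maps is a partial isomorphism, and it extends to some $g_i\in G$. Then $\bar g\in U$ and $f^{-k}\bar gf^k\in V$.

Thus the open set $\bigcup_{k\in\Z}f^kVf^{-k}$ is dense in $G^m$. Intersecting these sets over all $V$ from a countable base of nonempty open sets gives the assertion.
\end{proof}

\begin{theorem}\label{free}
Let $f,g,h\in\Aut(H)$. If the pair $(f,h)$ is free and $h$ lies in the closure of $O_f(g)$, then the pair $(f,g)$ is free.
\end{theorem}

\begin{proof}
Suppose that $w(f,g)=\id$ for a word $w$. Then for every $k\in\Z$,
\[
w(f,f^{-k}gf^k)=f^{-k}w(f,g)f^k=\id.
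\]
So the closed set $\{u:w(f,u)=\id\}$ contains $O_f(g)$, and hence it contains $h$. This is a contradiction.
\end{proof}

\begin{corollary}\label{criterion}
Let $H$ be a countable ultrahomogeneous poset and let $G=\Aut(H)$. Suppose that $G$ contains a free pair $(f,h)$ in which $f$ is a shift. Then
\begin{enumerate}
\item for comeager many $g\in G$, the elements $f,g$ freely generate a dense subgroup of $G$;
\item for every $m\geq1$, the cyclically dense tuples are comeager in $G^m$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $O_f(g)$ is dense, then $\langle f,g\rangle$ is dense, and $(f,g)$ is free by Theorem \ref{free}. Both parts now follow from Theorem \ref{dense}.
\end{proof}

\section{$\B_n$ -- finitely many chains}

We begin with $\B_1\cong\Q$. The proof of the next lemma uses the classical device of letting a word trace a path.

\begin{lemma}[Key Lemma]\label{Q}
There is a free pair $(a,b)$ in $\Aut(\Q)$ in which $a$ is a shift. In other words, the pair is free and $a^k(q)\to+\infty$ for every $q\in\Q$.
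\end{lemma}

\begin{proof}
First fix a word $w=c_r\cdots c_1$, where $c_i\in\{\alpha^{\pm1},\beta^{\pm1}\}$. We look for $a_w,b_w\in\Aut(\Q)$ such that the letter $c_i$ sends $i-1$ to $i$. For $a_w$ this means
\[
a_w(i-1)=i\ \text{ if }c_i=\alpha,\qquad a_w(i)=i-1\ \text{ if }c_i=\alpha^{-1}.
\]
Two requirements of the same kind are satisfied by a common translation. Two requirements of different kinds concern disjoint intervals $[i-1,i]$ and $[j-1,j]$, since $\alpha$ and $\alpha^{-1}$ are never adjacent in $w$. Hence the requirements define a finite strictly increasing function, which extends to some $a_w\in\Aut(\Q)$. We obtain $b_w$ in the same way. Then $w(a_w,b_w)(0)=r\neq0$.

Now list all words as $w_1,w_2,\dots$ and let $\N=\{1,2,\dots\}$. The lexicographic order on $\Z\times\N\times\Q$ is countable, dense and has no endpoints, so by Cantor's theorem we may identify it with $\Q$. Define its automorphisms $a,b$ by
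\[
a(k,j,q):=(k+1,j,a_{w_j}(q)),\qquad b(k,j,q):=(k,j,b_{w_j}(q)).
\]
Then $a$ is a shift, because it adds $1$ to the first coordinate. The pair $(a,b)$ is free, because $w_j(a,b)$ changes the last coordinate of $(0,j,0)$.
\end{proof}

\emph{The pair $(a,b)$ is fixed for the rest of the paper.}

Let $2\leq n<\omega$. An automorphism of $\B_n$ permutes the maximal chains $\{i\}\times\Q$. Therefore the automorphisms of $\B_n$ are exactly the maps
\[
[\pi;u_1,\dots,u_n]\colon(i,q)\mapsto(\pi(i),u_i(q)),\qquad \pi\in S_n,\quad u_1,\dots,u_n\in\Aut(\Q).
\]
Sending such a map to $\pi$ defines a continuous homomorphism $\rho$ of $\Aut(\B_n)$ onto the discrete group $S_n$. Take the generators $\sigma=(1\ 2)$ and $\tau=(1\ 2\ \dots\ n)$ of $S_n$, and put
\[
f:=[\sigma;a,\dots,a],\qquad T:=\rho^{-1}(\tau).
\]
The set $T$ is a clopen coset of $\ker\rho$, and $\bar u\mapsto[\tau;\bar u]$ is a homeomorphism of $\Aut(\Q)^n$ onto $T$.

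\begin{corollary}\label{Bn}
For comeager many $g\in T$, the elements $f,g$ freely generate a dense subgroup of $\Aut(\B_n)$.
\end{corollary}

\begin{proof}
We have $f^2=[\id;a^2,\dots,a^2]$. So for $g=[\tau;g_1,\dots,g_n]$ and $k\in\Z$,
\[
f^{-2k}gf^{2k}=[\tau;a^{-2k}g_1a^{2k},\dots,a^{-2k}g_na^{2k}].
\]
Apply Theorem \ref{dense} to the shift $a^2$ of $\Q$, with $m=n$. It shows that for comeager many $g\in T$ the closure of $O_f(g)$ contains $T$. Fix such a $g$.

The closure of $\langle f,g\rangle$ is a subgroup containing $T$, so it contains $T^{-1}T=\ker\rho$. Its image under $\rho$ contains $\sigma$ and $\tau$. Hence it is all of $\Aut(\B_n)$.

Finally, let $h:=[\tau;b,\dots,b]\in T$. The pair $(f,h)$ is free, because $w(f,h)$ acts on the second coordinate as $w(a,b)$. By Theorem \ref{free}, the pair $(f,g)$ is free.
\end{proof}

\section{$\A_\omega$, $\B_\omega$ and $\mC_n$ -- antichains and chains indexed by $\Q$}

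For these posets it is enough to let $a$ and $b$ act on a suitable coordinate.

\begin{lemma}\label{ABC}
Let $H$ be $\A_\omega$, $\B_\omega$, or $\mC_n$ with $2\leq n\leq\omega$. Then $\Aut(H)$ contains a free pair $(f,h)$ in which $f$ is a shift.
\end{lemma}

\begin{proof}
Use $\Q$ as the underlying set of $\A_\omega$, and also as the set $I_\omega$ which indexes the chains of $\B_\omega$. For $u\in\Aut(\Q)$ define $\hat u\in\Aut(H)$ by
\begin{align*}
\hat u(i)&:=u(i)&&\text{if }H=\A_\omega,\\
\hat u(i,q)&:=(u(i),q)&&\text{if }H=\B_\omega,\\
\hat u(i,q)&:=(i,u(q))&&\text{if }H=\mC_n.
\end{align*}
The map $u\mapsto\hat u$ is an injective homomorphism, so the pair $(f,h):=(\hat a,\hat b)$ is free. Given $p,q\in\Q$, we have $p<a^k(q)$, and in particular $p\neq a^k(q)$, for all large $k$. Hence $f$ is a shift, with the relation $\perp$ for $\A_\omega$ and $\B_\omega$, and with the relation $<$ for $\mC_n$.
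\end{proof}

\section{The generic poset $\D$}

Up to isomorphism, $\D$ is the only countable poset $P$ with the following \emph{extension property}: whenever $X\subseteq P$ is finite and $X\cup\{z\}$ is a poset extending $X$ by one new point, there is an embedding of $X\cup\{z\}$ into $P$ which is the identity on $X$ (see \cite[Section 7.1]{Hod}).

We construct $\D$ by repeatedly adding points between finite sets. The step is a variant of the Kat\v{e}tov functor for posets of Kubi\'s and Ma\v{s}ulovi\'c \cite[Section 2.1]{KuMa}; see also Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN}. We start from $\Q$ and add only points which are bounded on both sides. The idea of using an automorphism of $\D$ with cofinal orbits comes from \cite{GMR}.

\begin{lemma}\label{tower}
The poset $\D$ contains a copy of $\Q$ such that every point of $\D$ lies strictly between two rationals, and every automorphism of $\Q$ extends to an automorphism of $\D$.
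\end{lemma}

\begin{proof}
Let $P$ be a countable poset. Form the countable set $P^*$ by adding to $P$ a new point $z_{L,U}$ for each pair of \emph{nonempty} finite sets $L,U\subseteq P$ such that $l<u$ for all $l\in L$ and $u\in U$. Put $L_x:=L$ and $U_x:=U$ if $x=z_{L,U}$, and put $L_x=U_x:=\{x\}$ if $x\in P$. For $x,y\in P^*$ define
\[
x\leq y\iff x=y,\ \text{ or }\ u\leq l\text{ in $P$ for some }u\in U_x\text{ and }l\in L_y.
\]
On $P$ this is the original order. To see that it is a partial order on $P^*$, let $x\leq y\leq t$ with $x\neq y$ and $y\neq t$. Then
\[
u\leq l\leq u'\leq l'\qquad\text{for some }u\in U_x,\ l\in L_y,\ u'\in U_y,\ l'\in L_t,
\]
so $x\leq t$. If we had $t=x$, then also $l'\leq u$, and the four points would coincide. As $L\cap U=\emptyset$ for every new point $z_{L,U}$, this would force $x,y\in P$ and $x=u=l=y$, a contradiction. So the relation is transitive and antisymmetric.

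Each new point $z_{L,U}$ lies above the points of $L$ and below the points of $U$. Each $g\in\Aut(P)$ extends to an automorphism of $P^*$ by $z_{L,U}\mapsto z_{g(L),g(U)}$.

Put $P_0:=\Q$, $P_{j+1}:=P_j^*$ and $P_\omega:=\bigcup_jP_j$. By induction on $j$, every point of $P_\omega$ lies strictly between two rationals, and every automorphism of $\Q$ extends to $P_\omega$. It remains to verify the extension property for $P_\omega$.

Let $X\subseteq P_j$ be finite and let $X\cup\{z\}$ be a one-point extension of $X$. Choose rationals $p<q$ such that $p<x<q$ for all $x\in X$, and put
\[
L:=\{p\}\cup\{x\in X:x<z\},\qquad U:=\{q\}\cup\{x\in X:z<x\}.
\]
Every point of $L$ is strictly below every point of $U$, so we have a point $z_{L,U}\in P_{j+1}\setminus P_j$. For $x\in X$, since $x\not\leq p$,
\[
x<z_{L,U}\iff x\leq l\text{ for some }l\in L\iff x<z.
\]
Symmetrically, $z_{L,U}<x$ iff $z<x$. Thus sending $z$ to $z_{L,U}$ gives the required embedding, and $P_\omega\cong\D$.
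\end{proof}

\begin{corollary}\label{D}
The group $\Aut(\D)$ contains a free pair $(f,h)$ in which $f$ is a shift.
\end{corollary}

\begin{proof}
Extend $a,b$ to $f,h\in\Aut(\D)$ by Lemma \ref{tower}. The pair $(f,h)$ is free, since $w(f,h)$ extends $w(a,b)$. Given $x,y\in\D$, choose rationals $q>x$ and $p<y$. For all large $k$ we have $x<q<a^k(p)=f^k(p)<f^k(y)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{more}]
It suffices to prove Theorem \ref{more}. If $H$ is not exceptional, then by Theorem \ref{Schmerl} it is covered by Lemma \ref{Q}, Lemma \ref{ABC} or Corollary \ref{D}. So Corollary \ref{criterion} gives (i) and (ii).

If $H=\B_n$ with $2\leq n<\omega$, then (i) is Corollary \ref{Bn}. For (ii) we argue as in \cite[Section 7]{GGS}. The first entry of a cyclically dense tuple would have a dense conjugacy class. Its image under $\rho$ would then be a conjugacy class equal to the whole of $S_n$, which is impossible for $n\geq2$.
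\end{proof}

\section{Remarks}

\begin{remark}
Freeness places no additional condition on the second generator. If $H$ is not exceptional and $f$ is the shift constructed above, then by Theorem \ref{free} the pair $(f,g)$ is free for \emph{every} $g$ such that $O_f(g)$ is dense.
\end{remark}

\begin{remark}
The same proof gives a dense free subgroup of each finite rank $m+1\geq2$. The proof of Lemma \ref{Q} works with letters $\alpha,\beta_1,\dots,\beta_m$, and that of Theorem \ref{free} works with $m$-tuples in place of $g$ and $h$. One then applies Theorem \ref{dense} with $m$ coordinates in Corollary \ref{criterion}(i), and with $mn$ coordinates in Corollary \ref{Bn}.
\end{remark}

\end{document}
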